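\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Hardy's inequality on arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 31C25, 35J08, 46E35}
\keywords{Hardy's inequality, mixed boundary conditions, two-weight inequality, testing condition, Green function, planarity}

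\begin{abstract}
We characterize the $L^2$ Hardy inequality on an arbitrary planar domain, with an arbitrary Dirichlet part and weights on both sides, by a testing condition built from two Green functions. The constants are absolute. In dimension three such a test is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A basic problem in the theory of Hardy's inequality is to decide, given a domain $\Omega$, a boundary condition, a coefficient matrix $A$ and a measure $\mu$, whether
\begin{equation}\label{e-intro}
 \int_\Omega v^2 \dd\mu \le c\int_\Omega A\nabla v\cdot\nabla v \dd x .
\end{equation}
On an interval, Muckenhoupt's theorem \cite{Muck} gives the answer for all weights. In higher dimensions Maz'ya's criterion \cite[Ch.~2]{Maz} is equally general, but it requires a capacity estimate for every compact set. Kerman and Sawyer \cite{KS} found that for the Laplacian on the whole space it is enough to bound the energy of the restriction of $\mu$ to each cube. Their theorem has been carried over to trees \cite{ARS}, see also \cite{EHP}, to spaces of homogeneous type \cite{SW}, and to Green kernels that satisfy a quasi-triangle inequality after a change of gauge \cite{KV}. The last class contains the Dirichlet problem in smooth domains. For the distance weight and pure Dirichlet conditions there is also a rich geometric theory \cite{Anc,Lewis,Leh}.

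Much less is known if the functions vanish only on a part $D$ of the boundary. Egert, Haller-Dintelmann and Rehberg \cite{EHR} proved Hardy's inequality with the weight $\dist_D^{-p}$ for thick $D$, provided that Poincar\'e's inequality holds and that Sobolev functions can be extended across the remaining boundary near $D$. Extension hypotheses also underlie the descriptions of the partial Dirichlet condition in \cite{ET,Hara}. Without them the free part of the boundary can imitate a highly degenerate coefficient by means of narrow passages. Doubling, scale invariant Harnack inequalities and the quasi-triangle inequality are then all unavailable. To our knowledge, no analogue of the Kerman--Sawyer theorem was known for a general planar domain, or for a general weight on the gradient in a disc.

We show that in the plane no such hypothesis is needed. The domain and the Dirichlet part are arbitrary, and $A$ may degenerate or blow up at the boundary at any rate. Inequality \eqref{e-intro} holds if and only if the Kerman--Sawyer condition holds on all \emph{lenses}, that is, on intersections of two superlevel sets of the Green function. Equivalently, it suffices to test the Green operator on the geometric means $\sqrt{G(\cdot,y)G(\cdot,y')}$. Thus the best constant in \eqref{e-intro} is determined up to an absolute factor by a supremum over two points. In particular, we obtain a necessary and sufficient condition for the inequality of \cite{EHR} when $d=p=2$. Our method is linear and does not cover $p\ne2$.

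The proof replaces dyadic cubes by a decomposition that comes from topology. We cut the domain three times along level sets of nested Green functions. This increases the energy only by an absolute factor. If a resulting piece contained three points that are influenced by almost disjoint sets of sources, the maximum principle would produce a drawing of $K_{3,3}$ in the plane. The idea of cutting three times and then exhibiting a forbidden minor is due to Klein, Plotkin and Rao \cite{KPR}, who applied it to shortest path metrics. Their decomposition was used to localize Rayleigh quotients in \cite{LOT}. In our version distances are replaced by Green functions and geodesics by nodal domains.

In Section~\ref{s-proof} we deduce the characterization from the decomposition by averaging over lenses. The decomposition is constructed in Section~\ref{s-dec}. Finally, Section~\ref{s-three} shows that testing on geometric means is not sufficient in dimension three.

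\section{Notation}

\noindent All functions are real valued. Except in Section~\ref{s-three}, $\Omega\subset\R^2$ is a domain, possibly unbounded. The symmetric matrix function $A$ is measurable, and it is bounded and uniformly positive definite on each compact subset of $\Omega$. None of our estimates depends on these local bounds. We write $|\xi|_A^2=A\xi\cdot\xi$ and
\[
 \cE(v,w)=\int_\Omega A\nabla v\cdot\nabla w\dd x,\qquad \cE(v)=\cE(v,v).
\]
Let $\cD(\Omega)$ be the Hilbert space of all $v\in W^{1,2}_{\rm loc}(\Omega)$ with $\cE(v)<\infty$. Its squared norm is $\cE(v)+\int_\Delta v^2\dd x$, where $\Delta\Subset\Omega$ is a fixed disc. Closures and supports are taken relative to $\Omega$ unless stated otherwise.

\begin{definition}\label{d-space}
An \emph{energy space} is a closed subspace $V\subset\cD(\Omega)$ that contains $C_c^\infty(\Omega)$, does not contain $\one$, and is invariant under $v\mapsto|v|$ and $v\mapsto\min(v,1)$. A subspace of $\cD(\Omega)$ is \emph{solid} if together with $v$ it contains every $w\in\cD(\Omega)$ with $|w|\le|v|$.
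\end{definition}

For a closed set $D\subset\partial\Omega$ there are two customary ways to impose the Dirichlet condition.
\begin{itemize}
\item $V_D$ is the closure in $\cD(\Omega)$ of the functions that vanish near $D$. This space is solid, see Subsection~\ref{ss-solid}.
\item If $A$ is bounded and uniformly elliptic on $\Omega$, then $W_D$ is the closure in $\cD(\Omega)$ of the restrictions of functions in $C_c^\infty(\R^2\setminus D)$. This is the homogeneous version of the space $W^{1,2}_D(\Omega)$ from \cite{EHR}.
\end{itemize}
Each of these spaces is an energy space unless it contains $\one$, and in that case \eqref{e-intro} fails for every $\mu\neq 0$. We call an energy space \emph{admissible} if it is solid or of the form $W_D$.

On an energy space, $\cE^{1/2}$ is an equivalent norm, because $V$ meets the constants only in $0$. Hence every bounded, compactly supported function $\varphi$ has a \emph{potential} $G\varphi\in V$, defined by
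\[
 \cE(G\varphi,v)=\int_\Omega \varphi v\dd x\qquad(v\in V).
\]
Such a function $\varphi$ is a \emph{source} if it is non-negative and not a null function. The kernel of $G$ is the Green function $G(x,y)=G_y(x)$, see Lemma~\ref{l-green}. The energy of a positive measure $\sigma$ is
\[
 I(\sigma)=\iint G(x,x')\dd\sigma(x)\dd\sigma(x').
\]

\begin{definition}
A \emph{lens} is a set $L=\{G_y>t\}\cap\{G_{y'}>t'\}$ with $y,y'\in\Omega$ and $t,t'>0$.
\end{definition}

\section{Main results}

\noindent The following theorem is our main result. Throughout, $\theta:=10^{-14}$. We have made no attempt to optimize numerical constants.

\begin{theorem}\label{t-main}
Let $V$ be an admissible energy space on a domain $\Omega\subset\R^2$, and let $\mu$ be a Radon measure on $\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] Hardy's inequality $\int v^2\dd\mu\le c_1\cE(v)$ holds for all $v\in V\cap C(\Omega)$.
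\item[(ii)] Every lens $L$ has finite measure and
\[
 \int_L\int_L G(x,x')\dd\mu(x)\dd\mu(x')\le c_2\,\mu(L).
\]
\item[(iii)] Every lens $L$ has finite measure, and $\mu(L)\le c_3\cE(v)$ whenever $v\in V\cap C(\Omega)$ satisfies $v\ge1$ on a subset of $L$ of measure at least $\theta\mu(L)$.
\item[(iv)] $\min(G_y,1)\in L^2(\mu)$ for some $y\in\Omega$, and for all $y,y'\in\Omega$
\[
 I\big(\sqrt{G_yG_{y'}}\,\mu\big)\le c_4\int_\Omega G_yG_{y'}\dd\mu .
\]
\end{enumerate}
The least constants $c_1,\dots,c_4$ are comparable up to absolute factors.
\end{theorem}

For the distance weight this reads as follows. Neither thickness of $D$ nor an extension operator is required.

\begin{corollary}\label{c-dist}
Let $\Omega\subset\R^2$ be a bounded domain, let $D\subset\partial\Omega$ be closed and non-empty, and let $A$ be the identity. The inequality
\[
 \int_\Omega\Big|\frac{v}{\dist_D}\Big|^2\dd x\le c\int_\Omega|\nabla v|^2\dd x\qquad(v\in W^{1,2}_D(\Omega))
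\]
holds if and only if $\one\notin W_D$ and the Green function of $W_D$ satisfies
\[
 \int_L\int_L\frac{G(x,x')}{\dist_D(x)^2\dist_D(x')^2}\dd x\dd x'\le c'\int_L\frac{\dd x}{\dist_D(x)^2}<\infty
\]
for all lenses $L$. The least constants $c$ and $c'$ are comparable up to an absolute factor.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The test sets and test functions in Theorem~\ref{t-main} do not depend on $\mu$. The extra integrability requirements are automatic if $\mu$ is finite.
\item A pure bound on the mass of balls cannot replace (ii). This is already visible in Stegenga's examples for the Dirichlet space of the disc \cite{Steg}.
\item The geometric means in (iv) are those from the supersolution construction of optimal Hardy weights \cite{DFP}. Here they serve as test functions for all weights.
\item Poincar\'e's inequality on a planar domain of finite area is covered as well. Remove a closed disc and take its boundary as the Dirichlet part. By a cut-off, Poincar\'e's inequality on the original domain is equivalent to (i) for Lebesgue measure on the new one.
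\item We do not know whether a single pole would suffice in (ii).
\end{enumerate}
\end{remark}

The substance of Theorem~\ref{t-main} lies in a decomposition in which $\mu$ does not appear. Given a source $\varphi$, define the \emph{overlap} of two points by
\[
 \kappa(x,x')=\int_\Omega\min\big(G(x,y),G(x',y)\big)\varphi(y)\dd y .
\]
It measures how much of their potential the two points receive from the same sources.

\begin{theorem}\label{t-dec}
Let $V$ be an admissible energy space on a domain $\Omega\subset\R^2$, let $u=G\varphi$ be the potential of a source, and let $K\subset\Omega$ be compact. Up to a countable set, $K$ is a countable disjoint union of Borel sets $S$ for which there are $t_S>0$ and $v_S\in V\cap C(\Omega)$ with the following properties.
\begin{enumerate}
\item[(a)] $t_S\le u\le 8t_S$ and $v_S\ge t_S$ on $S$.
\item[(b)] $\sum_S\cE(v_S)\le140^4\,\cE(u)$.
\item[(c)] Among any three points of $S$ there are two with overlap at least $10^{-5}t_S$.
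\end{enumerate}
\end{theorem}

Our third result shows that the restriction to the plane is essential.

\begin{theorem}\label{t-three}
For every $\eps>0$ there are a bounded Lipschitz domain $\Omega\subset\R^3$, a closed set $D\subset\partial\Omega$, a piecewise constant scalar coefficient $A>0$ and a measure $\mu$ with bounded density such that for $V=V_D$ the least constants in {\rm(i)} and {\rm(iv)} satisfy $0<c_4\le\eps c_1<\infty$.
\end{theorem}

Theorem~\ref{t-main} and Corollary~\ref{c-dist} are proved in Section~\ref{s-proof}. Theorems~\ref{t-dec} and \ref{t-three} are proved in Sections~\ref{s-dec} and \ref{s-three}, respectively.

\section{Preliminaries}

\subsection{The Green function}\label{ss-green}

We use the local boundedness of subsolutions, Harnack's inequality and the interior H\"older estimate for $-\operatorname{div}A\nabla$, see \cite[Ch.~8]{GT}. We also use the classical properties of the Dirichlet Green function $G^O$ of a smooth domain $O\Subset\Omega$, see \cite{LSW} and \cite[Appendix]{KN}. It is symmetric, non-negative and continuous off the diagonal. Near the diagonal it is locally comparable to $\log(1/|x-y|)$. It represents the solution operator of the Dirichlet problem on bounded functions. Finally, $(1-\zeta)G^O_y\in W^{1,2}_0(O)$ for every \emph{cut-off at $y$}, by which we mean a function $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $y$.

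\begin{lemma}\label{l-green}
Let $V$ be an energy space.
\begin{enumerate}
\item Potentials are continuous, and $G$ has a symmetric, continuous kernel with values in $]0,\infty]$. On each compact subset of $\Omega\times\Omega$ it is comparable to $1+\log^+(1/|x-y|)$.
\item If $\zeta$ is a cut-off at $y$, then $(1-\zeta)G_y\in V$. If $v\in V$ is constant near $y$, then $\cE(G_y,v)=v(y)$.
\item For $t>0$ the function $\min(G_y,t)$ belongs to $V\cap C(\Omega)$ and has energy $t$.
\item For every source $\varphi$ and every $y$ there is a constant $C$ with $G\varphi\le C\min(G_y,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O\Subset\Omega$ be a smooth domain. The $\cE$-orthogonal complement of $W^{1,2}_0(O)$ in $V$ consists of functions that are weak solutions in $O$. By the interior estimates, evaluation at $y\in O$ is represented on this complement by an element $H_y$ that depends continuously on $y$. Extending $G^O_y$ by zero, we obtain the kernel
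\begin{equation}\label{e-split}
 G_y=G^O_y+H_y\qquad(y\in O).
\end{equation}
Testing with the negative part shows that potentials of sources are non-negative. Hence $G\ge0$, and $G>0$ by Harnack's inequality. This gives (1) and the first part of (2). Let $\varphi_n$ be an approximate identity at $y$. By \eqref{e-split} and Caccioppoli's inequality, $G\varphi_n\to G_y$ in energy outside every neighborhood of $y$. Passing to the limit in $\cE(G\varphi_n,v)=\int\varphi_nv\dd x$ completes the proof of (2).

The difference $\min(G_y,t)-\min((1-\zeta)G_y,t)$ is a compactly supported $W^{1,2}$-function. Thus $\min(G_y,t)\in V$, and (2) gives its energy.

For (4) put $u=G\varphi$. If $u\le C$ on $\supp\varphi$, then $w=(u-C)^+$ satisfies $\cE(w)=\cE(u,w)=0$. So $u\le C$ on $\Omega$. Next choose $C'$ with $u\le C'G_y$ on $\supp\varphi$ and near $y$. Then $w=(u-C'G_y)^+$ belongs to $V$ by (3), and $\cE(w)=\cE(u,w)-C'\cE(G_y,w)=0$.
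\end{proof}

The next two lemmas are standard in potential theory. We include their proofs because $V$ need not be a regular Dirichlet space on $\Omega$.

\begin{lemma}\label{l-dual}
Let $\sigma=f\mu$, where $\mu$ is a Radon measure and $f\ge0$ is a Borel function. Then
\[
 I(\sigma)^{1/2}=\sup\Big\{\int|v|\dd\sigma: v\in V\cap C(\Omega),\ \cE(v)\le1\Big\}.
\]
\end{lemma}

\begin{proof}
Call the supremum $N$. By monotone convergence we may assume that $\sigma$ is finite and compactly supported. Let $\sigma_n$ be its mollification at scale $1/n$, and put $J_n=\int G\sigma_n\dd\sigma$. On $\supp\sigma\times\supp\sigma$, the mollifications of $G$ in one or in both variables are uniformly comparable to $1+\log^+(1/\max(|x-y|,1/n))$. Therefore $I(\sigma_n)\le CJ_n$, and both $I(\sigma_n)$ and $J_n$ tend to $I(\sigma)\in[0,\infty]$.

Now $\int|v|\sigma_n\dd x\le\cE(v)^{1/2}I(\sigma_n)^{1/2}$ gives $N\le I(\sigma)^{1/2}$. Conversely, $J_n\le NI(\sigma_n)^{1/2}$. If $N<\infty$, this shows first that $J_n$ is bounded and then that $I(\sigma)\le N^2$.
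\end{proof}

\begin{lemma}\label{l-potentials}
If $\int u^2\dd\mu\le c\,\cE(u)$ holds for all potentials $u$ of sources, then it holds for all $u\in V\cap C(\Omega)$.
\end{lemma}

\begin{proof}
Let $v\in V\cap C(\Omega)$, without loss of generality $v\ge0$. Let $u$ be the projection of $v$ onto the closed convex cone generated by the potentials of sources. Then $\cE(u)\le\cE(v)$. Moreover, $\int(v-u)\varphi\dd x=\cE(v-u,G\varphi)\le0$ for every source $\varphi$, so $v\le u$ almost everywhere.

Choose potentials of sources $u_n\to u$ in $V$. If $t<v(x)$, then on a small disc around $x$ the continuous subsolutions $(t-u_n)^+$ tend to zero in $L^2$. By the local boundedness estimate they tend to zero at $x$. Hence $v\le\liminf u_n$ at every point, and Fatou's lemma gives the claim.
\end{proof}

\subsection{Solid spaces}\label{ss-solid}

The closure of a solid subspace is solid. Indeed, if $v_n\to v$ and $0\le w\le|v|$, then $\min(w,|v_n|)$ is bounded in $\cD(\Omega)$ and tends to $w$ in $L^2_{\rm loc}$, hence weakly in $\cD(\Omega)$.

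Let $W$ be a solid energy space on a domain $O$, and let $O'\subset O$ be a subdomain. Consider the functions in $W$ whose support relative to $O$ lies in $O'$. Their restrictions form a solid subspace of $\cD(O')$, and we denote its closure by $W[O']$. Extension by zero maps $W[O']$ into $W$ and preserves energy. In particular, $W[O']$ is a solid energy space on $O'$. We always identify its elements with their extensions.

We shall also use the following fact. If $f\in W^{1,2}_{\rm loc}$ is continuous and $U$ is a component of $\{f>0\}$, then $f\one_U\in W^{1,2}_{\rm loc}$ with gradient $\one_U\nabla f$. To see this, note that $(f-\eps)^+\one_U$ agrees locally with either $(f-\eps)^+$ or $0$, and let $\eps\to0$.

Lastly, we record the usual logarithmic Caccioppoli inequality.

\begin{lemma}\label{l-log}
Let $W$ be a solid energy space on $O$. Let $g$ be either a Green function of $W$, or a positive continuous function in $\cD(O)$ with $\cE(g,w)\ge0$ for all non-negative $w\in W$. Then every bounded $v\in W$ satisfies
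\[
 \int_O v^2|\nabla\log g|_A^2\dd x\le4\,\cE(v).
\]
\end{lemma}

\begin{proof}
Put $\Phi(s)=((s+\eps)^{-1}-\eps)^+$, so that $\Phi^2\le|\Phi'|$ almost everywhere. The function $v^2\Phi(g)$ belongs to $W$ and vanishes near the pole, if there is one. Hence $\cE(g,v^2\Phi(g))\ge0$, and therefore
\[
 \int v^2|\Phi'(g)|\,|\nabla g|_A^2\dd x\le2\int|v|\,\Phi(g)\,|\nabla g|_A|\nabla v|_A\dd x .
\]
Apply the Cauchy--Schwarz inequality and let $\eps\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t-main}}\label{s-proof}

\noindent We take Theorem~\ref{t-dec} for granted in this section.

\subsection*{Step 1: The easy implications}
Assume (i). Lemma~\ref{l-dual} and the Cauchy--Schwarz inequality give $I(f\mu)\le c_1\int f^2\dd\mu$ for all $f\ge0$. Together with Lemma~\ref{l-green}(3), this proves (ii) and (iv) with $c_2,c_4\le c_1$.

If (ii) holds and $v$ is as in (iii), then Lemma~\ref{l-dual} gives $(\theta\mu(L))^2\le c_2\mu(L)\cE(v)$. Thus (iii) holds with $c_3\le\theta^{-2}c_2$.

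It remains to derive (i) from (iii) and from (iv). By Lemma~\ref{l-potentials} we need only consider $u=G\varphi$, where $\varphi$ is a source. Either hypothesis implies that
\begin{equation}\label{e-apriori}
 u\in L^2(\mu)\quad\text{and}\quad\mu\text{ has no atoms.}
\end{equation}
Indeed, applying (iii) to the lens $\{G_y>t\}$ and the function $\min(G_y,t)/t$ gives $\mu(\{G_y>t\})\le c_3/t$. This excludes atoms and shows that $\min(G_y,1)\in L^2(\mu)$. So in both cases $u\in L^2(\mu)$ by Lemma~\ref{l-green}(4). Moreover,
\begin{equation}\label{e-fubini}
 \iint\Big(\int G_yG_{y'}\dd\mu\Big)\varphi(y)\varphi(y')\dd y\dd y'=\int u^2\dd\mu .
\end{equation}
Hence under (iv) the measure $\sqrt{G_yG_{y'}}\,\mu$ has finite energy for some $y,y'$. This excludes atoms, since $G=\infty$ on the diagonal.

\subsection*{Step 2: A measure on the set of lenses}
Equip the parameters of the lenses with the measure
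\[
 \dd\fm=\varphi(y)\varphi(y')\dd y\dd y'\dd t\dd t' .
\]
Integrating first in $t$ and $t'$, we find for all $x,x'\in\Omega$ that
\begin{equation}\label{e-moments}
 \int\one_L(x)\dd\fm=u(x)^2,\qquad\int\one_L(x)\one_L(x')\dd\fm=\kappa(x,x')^2 .
\end{equation}
In particular,
\begin{equation}\label{e-mass}
 \int\mu(L)\dd\fm=\int u^2\dd\mu .
\end{equation}
If (iv) holds, then the inequality $\min(a,b)\le\sqrt{ab}$ together with \eqref{e-moments} and \eqref{e-fubini} yields
\begin{equation}\label{e-energy}
\begin{split}
 \int I(\one_L\mu)\dd\fm&=\iint G(x,x')\kappa(x,x')^2\dd\mu(x)\dd\mu(x')\\
 &\le\iint I\big(\sqrt{G_yG_{y'}}\,\mu\big)\varphi(y)\varphi(y')\dd y\dd y'\le c_4\int u^2\dd\mu .
\end{split}
\end{equation}

\subsection*{Step 3: Every piece is seen by many lenses}
Fix a compact set $K\subset\Omega$ and apply Theorem~\ref{t-dec}. For a piece $S$ with $\mu(S)>0$ put
\[
 r_S(L)=\mu(S\cap L)/\mu(S)\in[0,1].
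\]
Choose three points independently according to the normalized restriction of $\mu$ to $S$. By (c), at least one of the three pairs has overlap at least $10^{-5}t_S$. So a given pair has this property with probability at least $1/3$. Hence (a) and \eqref{e-moments} give
\[
 \int r_S\dd\fm\le64t_S^2,\qquad\int r_S^2\dd\fm\ge\tfrac13 10^{-10}t_S^2\ge128\gamma t_S^2,\qquad\text{where }\gamma:=10^{-13}.
\]
The set $\{r_S<\gamma\}$ contributes at most $64\gamma t_S^2$ to the second integral. Consequently,
\begin{equation}\label{e-seen}
 \int_{\{r_S\ge\gamma\}}r_S\dd\fm\ge64\gamma t_S^2,\qquad\fm(\{r_S\ge\gamma\})\le\frac{64}{\gamma}t_S^2 .
\end{equation}

Let $\cS$ be a finite family of such pieces. For a lens $L$ let $\cS_L=\{S\in\cS:r_S(L)\ge\gamma\}$, and define
\[
 F_L=L\cap\bigcup_{S\in\cS_L}S,\qquad v_L=\max_{S\in\cS_L}\frac{|v_S|}{t_S},\qquad e_L=\sum_{S\in\cS_L}\frac{\cE(v_S)}{t_S^2},
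\]
with $v_L=0$ if $\cS_L$ is empty. Then $v_L\in V\cap C(\Omega)$, $v_L\ge1$ on $F_L$, and $\cE(v_L)\le e_L$. From \eqref{e-seen}, (a) and (b) we obtain
\begin{equation}\label{e-two}
 \int\mu(F_L)\dd\fm\ge\gamma\sum_{S\in\cS}\int_Su^2\dd\mu,\qquad\int e_L\dd\fm\le C_0\,\cE(u),
\end{equation}
where $C_0=64\cdot140^4/\gamma$.

\subsection*{Step 4: Absorption}
Assume (iii). Distinguishing whether or not $\mu(F_L)\ge\theta\mu(L)$, we get
\[
 \mu(F_L)\le\theta\mu(L)+c_3e_L .
\]
If instead (iv) holds, then Lemma~\ref{l-dual} gives
\[
 \mu(F_L)\le I(\one_L\mu)^{1/2}e_L^{1/2}\le\frac{\theta}{c_4}I(\one_L\mu)+\frac{c_4}{4\theta}e_L .
\]
We integrate with respect to $\fm$ and use \eqref{e-two} together with \eqref{e-mass} or \eqref{e-energy}. With $c=c_3$ or $c=c_4/(4\theta)$, respectively, the result is
\[
 \gamma\sum_{S\in\cS}\int_Su^2\dd\mu\le\theta\int_\Omega u^2\dd\mu+cC_0\,\cE(u).
\]
Let $\cS$ exhaust the pieces, and then let $K$ exhaust $\Omega$. By \eqref{e-apriori} countable sets are negligible and the integral on the right is finite. Since $\theta=\gamma/10$, it can be absorbed, and we arrive at
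\[
 \int_\Omega u^2\dd\mu\le\frac{2C_0}{\gamma}\,c\,\cE(u).
\]
This proves (i). \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{c-dist}]
The restrictions of $C_c^\infty(\R^2\setminus D)$ are dense in both $W^{1,2}_D(\Omega)$ and $W_D$. By Fatou's lemma, Hardy's inequality holds on either space if and only if it holds on these restrictions. In particular, it forces $\one\notin W_D$. Now apply Theorem~\ref{t-main} with $\dd\mu=\dist_D^{-2}\dd x$.
\end{proof}

\section{The decomposition}\label{s-dec}

\noindent In this section we prove Theorem~\ref{t-dec}. Until Subsection~\ref{ss-WD} the space $V$ is solid. The function $u=G\varphi$ is fixed. It is positive, bounded and continuous, and $\cE(u,w)\ge0$ for all non-negative $w\in V$.

\subsection{Cutting along a Green function is cheap}

Let $\psi$ be the piecewise affine function that equals $1$ on $[0,1]$ and $0$ outside $]-1,2[$, and is affine on the two remaining intervals. Then
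\begin{equation}\label{e-psi}
 \sum_{k\in\Z}\psi(s-k)^2\le3,\qquad\sum_{k\in\Z}\psi'(s-k)^2\le2\quad\text{for a.e. }s .
\end{equation}
Let $O\subset\Omega$ be a subdomain, and let $W$ be a solid energy space on $O$ that is contained in $V$ through extension by zero. We say that $v\in W$ is \emph{adapted to $O$} if it is bounded, non-negative and continuous on $\Omega$, with $\supp v\subset O$.

\begin{lemma}\label{l-cut}
Let $G^W_y$ be a Green function of $W$, put $g=G^W_y/u$, and let $M>4$. For $t\in2^\Z$ let $B_t=\{x\in O:g(x)>Mt\}$.
\begin{enumerate}
\item Each $B_t$ is open and connected, and it contains $y$.
\item Let $v\in W$ be adapted to $O$. For $t\in 2^\Z$ and a component $O'$ of $O\setminus\overline{B_t}$ put
\[
 v_{t,O'}=\psi(\log_2(g/t))\,v\,\one_{O'} .
\]
Then $v_{t,O'}\in W[O']$ is adapted to $O'$, it equals $v$ on $O'\cap\{t\le g<2t\}$, and
\[
 \sum_{t,O'}\cE(v_{t,O'})\le140\,\cE(v).
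\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $B_t$ is open and contains $y$, since $g$ is continuous with $g(y)=\infty$. Suppose that it has a component $U$ not containing $y$. The function $h=(G^W_y-Mtu)\one_U$ has finite energy and vanishes near $y$. It is dominated by $(1-\zeta)G^W_y$ for a suitable cut-off $\zeta$ at $y$, so $h\in W$. But then $\cE(h)=-Mt\,\cE(u,h)\le0$, which is impossible.

(2) Applying Lemma~\ref{l-log} to $G_y^W$ and to $u$ gives $\int v^2|\nabla\log g|_A^2\dd x\le16\,\cE(v)$. By \eqref{e-psi}, the functions $v_t=\psi(\log_2(g/t))v$ therefore satisfy
\[
 \sum_t\cE(v_t)\le\Big(6+\frac{64}{(\log2)^2}\Big)\cE(v)\le140\,\cE(v).
\]
The support of $v_t$ lies in $\supp v\cap\{g\le4t\}$, hence in $O\setminus\overline{B_t}$. So $v_t$ splits into its restrictions to the components $O'$. These are adapted to $O'$, and their energies add up to $\cE(v_t)$. They belong to $W$ by solidity, and hence to $W[O']$.
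\end{proof}

\subsection{Construction of the pieces}

First we split $u$ into the functions $\psi(\log_2(u/s))u$ with $s\in2^\Z$. By the same computation, the sum of their energies is at most $140\,\cE(u)$. To each of them we apply Lemma~\ref{l-cut} three times, starting from $O_0=\Omega$ and $V_0=V$.

In round $i\in\{1,2,3\}$ we are given a domain $O_{i-1}$, a space $V_{i-1}$ and a function adapted to $O_{i-1}$. We pick any point $y_i\in O_{i-1}$, let $G_i$ be the Green function of $V_{i-1}$ with pole $y_i$, and use $M_i=10^i$. Each of the resulting functions is indexed by a number $t_i\in2^\Z$ and a domain $O_i$, where
\[
 g_i=G_i/u,\qquad B_i=\{x\in O_{i-1}:g_i(x)>M_it_i\},
\]
and $O_i$ is a component of $O_{i-1}\setminus\overline{B_i}$. We continue with $V_i=V_{i-1}[O_i]$.

After three rounds we have countably many functions, indexed by the sequences $(s;t_1,O_1;t_2,O_2;t_3,O_3)$. To such a sequence we associate the piece
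\[
 S=\{x\in O_3: s\le u(x)<2s\ \text{ and }\ t_i\le g_i(x)<2t_i\text{ for }i=1,2,3\}.
\]
We put $t_S=s$ and let $v_S$ be the corresponding function. Every point of $\Omega$ other than the countably many poles lies in exactly one piece. By Lemma~\ref{l-cut} we have $v_S=u$ on $S$ and $\sum_S\cE(v_S)\le140^4\cE(u)$. Thus (a) and (b) hold, and we even have $t_S\le u<2t_S$ on $S$.

\subsection{Three points cannot be independent}

We now prove (c). Fix a piece $S$ together with the objects $O_i,V_i,G_i,B_i,t_i$ that led to it. The connected open sets $B_1,B_2,B_3$ and $O_3$ are pairwise disjoint, and
\begin{equation}\label{e-upper}
 g_i\le M_it_i\quad\text{on }O_i .
\end{equation}
Suppose, for a contradiction, that $x_1,x_2,x_3\in S$ satisfy $\kappa(x_j,x_k)<10^{-5}t_S$ whenever $j\ne k$.

\subsection*{Step 1: Three disjoint regions}
Partition $\Omega$ into Borel sets $Y_1,Y_2,Y_3$ such that $G(x_j,y)=\max_kG(x_k,y)$ for $y\in Y_j$. Put
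\[
 w_j=G(\varphi\one_{\Omega\setminus Y_j}),\qquad R_j=\{w_j<u/2\}.
\]
The non-negative functions $u-w_j=G(\varphi\one_{Y_j})$ add up to $u$. Hence the open sets $R_1,R_2,R_3$ are pairwise disjoint. Moreover,
\begin{equation}\label{e-small}
 w_j(x_j)\le\sum_{k\ne j}\kappa(x_j,x_k)<2\cdot10^{-5}u(x_j).
\end{equation}

\subsection*{Step 2: Each $x_j$ reaches each $B_i$ within $R_j$}
Fix $i$ and $j$, and consider on $O_3$ the continuous function
\[
 f=\frac{G_i}{t_i}-\frac18\sum_{k>i}\frac{G_k}{t_k}-4000\,w_j .
\]
By the definition of $S$ and \eqref{e-small} we have $f(x_j)/u(x_j)\ge1-\frac12-\frac{8}{100}>0$. Let $U_{ij}$ be the component of $\{x\in O_3:f(x)>0\}$ that contains $x_j$. In view of \eqref{e-upper}, on $U_{ij}$ we have
\begin{equation}\label{e-onU}
 g_k\le8M_it_k\le\tfrac45M_kt_k\quad(k>i),\qquad w_j\le\frac{M_i}{4000}u\le\frac u4 .
\end{equation}
In particular, $\overline{U_{ij}}\subset R_j$. We claim that there is a point
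\begin{equation}\label{e-touch}
 z_{ij}\in\overline{U_{ij}}\cap\overline{B_i}\cap O_{i-1}.
\end{equation}

Assume that there is none. Then the connected set $F=\overline{U_{ij}}\cap O_{i-1}$ avoids $\overline{B_i}$ and contains $x_j$, so $F\subset O_i$. If $i<3$, then $g_{i+1}$ is continuous on $O_i$, and \eqref{e-onU} shows that $F$ also avoids $\overline{B_{i+1}}$. Therefore $F\subset O_{i+1}$. Repeating this argument if necessary, we obtain $F\subset O_3$.

Consequently, $h=f\one_{U_{ij}}$, extended by zero, belongs to $W^{1,2}_{\rm loc}(O_{i-1})$, and its support relative to $O_{i-1}$ lies in $O_3$. It vanishes near the poles $y_k\in B_k$ and has finite energy. Also, $0\le h\le(1-\zeta)G_i/t_i$ for a cut-off $\zeta$ at $y_i$ that is supported in $B_i$. By solidity $h\in V_{i-1}$, and the condition on the support then gives $h\in V_k$ for all $k\ge i$. Lemma~\ref{l-green}(2) yields $\cE(G_k,h)=0$ for $k\ge i$. Hence
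\[
 \cE(h)=-4000\,\cE(w_j,h)=-4000\int_{\Omega\setminus Y_j}\varphi h\dd x\le0 .
\]
So $h=0$, which contradicts $h(x_j)>0$. This proves \eqref{e-touch}.

\subsection*{Step 3: A forbidden minor}
For $i=3,2,1$, in this order, we choose open discs $\Delta_{i1},\Delta_{i2},\Delta_{i3}$ and a compact set $C_i\subset B_i$. The point $z_{ij}$ does not lie in $O_i$, whereas $C_k\subset O_i$ for $k>i$. So there is a disc
\[
 \Delta_{ij}\subset R_j\cap O_{i-1}
\]
centered at $z_{ij}$ that avoids all $C_k$ with $k>i$. It meets both $U_{ij}$ and $B_i$. Since $B_i$ is open and connected, there is a connected finite union of segments $C_i\subset B_i$ that meets all three discs $\Delta_{ij}$.

The set $U_{ij}\cup\Delta_{ij}$ is a connected open subset of $R_j$ that contains $x_j$ and meets $C_i$. It avoids $C_k$ for $k\neq i$. For $U_{ij}\subset O_3$ this is clear. For $\Delta_{ij}$ it holds by construction if $k>i$, and it follows from $O_{i-1}\cap B_k=\emptyset$ if $k<i$. Within this set we follow a polygonal path from $x_j$ until it first meets $C_i$.

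Let $X_j\subset R_j$ be the union of the three paths starting at $x_j$, without their end points on $C_1,C_2,C_3$. The six sets
\[
 X_1,\ X_2,\ X_3,\qquad C_1,\ C_2,\ C_3
\]
are connected and pairwise disjoint, and each $X_j$ is attached to each $C_i$. Their union is a finite plane graph that has $K_{3,3}$ as a minor. This is impossible. Hence (c) holds, and intersecting the pieces with $K$ proves Theorem~\ref{t-dec} for solid spaces.

\subsection{The space $W_D$}\label{ss-WD}

Now let $V=W_D$. As in \cite{EHR}, we pass to a larger domain with a pure Dirichlet condition. Let $\Omega_\bullet$ be the component of $\R^2\setminus D$ that contains $\Omega$. For $\eps>0$ extend $A$ to $\Omega_\bullet$ by $\eps$ times the identity, and let $\cE_\eps$ be the corresponding energy. Let $V_\eps$ be the closure of $C_c^\infty(\Omega_\bullet)$ in $\cD(\Omega_\bullet)$. It is also the closure of the compactly supported elements of $\cD(\Omega_\bullet)$, so it is solid. Restriction to $\Omega$ maps $V_\eps$ into $W_D$ and does not increase energy. In particular, $V_\eps$ is an energy space. Let $G_\eps$ be its Green function.

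For bounded functions $\phi$ with compact support in $\Omega$ we have
\begin{equation}\label{e-mono}
 \int\phi\,G_\eps\phi\dd x=\sup_{v\in C_c^\infty(\Omega_\bullet)}\Big(2\int\phi v\dd x-\cE_\eps(v)\Big)\ \nearrow\ \int\phi\,G\phi\dd x\qquad(\eps\searrow0).
\end{equation}
Choose a smooth domain $O\Subset\Omega$ that contains $K'=K\cup\supp\varphi$. The splittings \eqref{e-split} of $G$ and $G_\eps$ have the same first term. By the interior estimates, their second terms are locally bounded and equicontinuous on $O\times O$, uniformly in $\eps$. Polarizing \eqref{e-mono}, we conclude that $G-G_\eps\to0$ uniformly on $K'\times K'$. So we can fix $\eps$ such that
\[
 G/2\le G_\eps\le2G\quad\text{on }K'\times K'.
\]

Apply the construction above to $V_\eps$ and $u_\eps=G_\eps\varphi$. Intersect the pieces with $K$ and restrict the functions $v_S$ to $\Omega$. If $s\le u_\eps<2s$ on $S$, put $t_S=s/2$. Then $t_S\le u\le8t_S$ and $v_S\ge t_S$ on $S$, which is (a). Property (b) follows from $\cE_\eps(u_\eps)\le\cE(u)$, see \eqref{e-mono}. Finally, for points in $K$ the overlap with respect to $G$ is at least half the overlap with respect to $G_\eps$. This gives (c) and completes the proof of Theorem~\ref{t-dec}. \hfill$\square$

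\section{Proof of Theorem~\ref{t-three}}\label{s-three}

\noindent We first construct a finite network on which the test fails, and then realize it in $\R^3$.

\subsection*{Step 1: The network}
Let $m\ge2$ be an integer, and put $n=m^2$, $q=4m^2$ and $X=\{1,\dots,q\}^n$. Join two points of $X$ by an edge of conductance $1/q$ if they differ in exactly one coordinate. Join each point to the ground by an edge of conductance $m$. If $\|\cdot\|$ denotes the norm of $\ell^2(X)$ and $E_i$ is the average over the $i$-th coordinate, then the energy is
\[
 \cE_X(v)=m\|v\|^2+\sum_{i=1}^n\|v-E_iv\|^2 .
\]
Let $\Gamma>0$ be the Green matrix of $\cE_X$. Put
\[
 K=\{1,\dots,q-4m\}^n,\qquad\mu_x=\one_K(x)+1/m .
\]
Since $\cE_X(\one_K)=2m\,\#K$, the Hardy constant of the weights $\mu_x$ is at least $1/(2m)$.

In each coordinate, mark four of the $q$ symbols. Let $F\ge0$ be a function on $X$ that is invariant under all coordinatewise permutations of the unmarked symbols. We claim that
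\begin{equation}\label{e-discrete}
 \sum_{x,x'}\Gamma(x,x')F(x)\mu_xF(x')\mu_{x'}\le\Big(\frac3m+2^{-m/4}\Big)^2N^2,\qquad N^2:=\sum_xF(x)^2\mu_x .
\end{equation}

Let $Z$ be the set of points with more than $n/2$ marked coordinates. For each $i$ and each function $v$ on $X$,
\[
 \sum_{x:\ x_i\text{ marked}}v(x)^2\le2\|v-E_iv\|^2+\frac8q\|v\|^2 .
\]
Summing over $i$ gives $\|v\one_Z\|\le\frac2m\cE_X(v)^{1/2}$. On the other hand, in each orbit outside $Z$ the proportion of points of $K$ is at most
\[
 \Big(\frac{q-4m}{q-4}\Big)^{n/2}=\Big(1+\frac1m\Big)^{-m^2/2}\le2^{-m/2}.
\]
Hence $\|F\one_{K\setminus Z}\|\le2^{-m/4}\|F\|$. We also have $\|F\|\le m^{1/2}N$, $\|F\one_K\|\le N$ and $\|v\|\le m^{-1/2}\cE_X(v)^{1/2}$. Altogether,
\begin{align*}
 \sum_xv(x)F(x)\mu_x&\le\frac1m\|v\|\|F\|+\|v\one_Z\|\|F\one_K\|+\|v\|\|F\one_{K\setminus Z}\|\\
 &\le\Big(\frac3m+2^{-m/4}\Big)N\,\cE_X(v)^{1/2},
\end{align*}
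and \eqref{e-discrete} follows by duality.

\subsection*{Step 2: The domain}
Every finite graph embeds into $\R^3$. By thickening an embedding we obtain a bounded Lipschitz domain $\Omega$ made up of connected Lipschitz \emph{rooms} $Q_x$, $x\in X$, with disjoint closures, and of one unit cube for each edge. The cube of an edge $\{x,x'\}$ is attached to $Q_x$ and $Q_{x'}$ along two opposite faces. The cube of the ground edge of $x$ is attached to $Q_x$ along one face, and the opposite faces of these cubes form $D$. There are no other contacts.

On each cube let $A$ be the conductance of the edge, and on $Q=\bigcup_xQ_x$ let $A=\Lambda\ge1$. Let $\mu$ have density $\mu_x/|Q_x|$ on $Q_x$ and density zero outside $Q$. For $V=V_D$ the constant $c_1$ is finite, and the Green function is defined as in \eqref{e-split}.

Given a function $a$ on $X$, let $\tilde a\in V$ be equal to $a(x)$ on $Q_x$, affine on the cubes, and zero on $D$. Then $\cE(\tilde a)=\cE_X(a)$, and therefore
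\begin{equation}\label{e-c1}
 c_1\ge1/(2m).
\end{equation}

\subsection*{Step 3: The limit $\Lambda\to\infty$}
Below, $C$ may depend on $m$ and $\Omega$, but not on $\Lambda$. For $g\in L^2(Q)$ put $\bar g(x)=\int_{Q_x}g$, $a=\Gamma\bar g$ and $r=Gg-\tilde a$. We claim that
\begin{equation}\label{e-uniform}
 |r|\le C\Lambda^{-1/2}\|g\|_2\,\tilde\one\quad\text{on }\Omega .
\end{equation}

Normalize $\|g\|_2=1$. The quantity $\cE(\tilde a,v)$ is a linear combination of the means of $v$ over the faces along which the cubes are attached. By the equation for $a$, the coefficients that belong to $Q_x$ add up to $\bar g(x)$. So $\cE(r,v)$ depends only on $v|_Q$, and it vanishes if $v$ is constant on each room. The Sobolev--Poincar\'e and trace inequalities on the rooms give
\[
 |\cE(r,v)|\le C\|\nabla v\|_{L^{6/5}(Q)}\qquad(v\in V).
\]
Take $v=(r-k)^+$ with $k\ge0$. H\"older's inequality and $\Lambda\|\nabla v\|_{L^2(Q)}^2\le\cE(v)$ yield $\cE(v)^{1/2}\le C\Lambda^{-1/2}|\{r>k\}|^{1/3}$. By Sobolev's inequality on $\Omega$,
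\[
 (l-k)\,|\{r>l\}|^{1/6}\le C\Lambda^{-1/2}|\{r>k\}|^{1/3}\qquad(l>k).
\]
Stampacchia's iteration \cite[Lemme~4.1]{Stam} now gives $r\le\delta:=C\Lambda^{-1/2}$. Consequently, $(r-\delta\tilde\one)^+$ vanishes outside the ground cubes. It is thus $\cE$-orthogonal to both $r$ and $\tilde\one$, and so it is zero. The same argument applies to $-r$, and \eqref{e-uniform} is proved.

For $y\in\Omega$ put
\[
 a_y=\sum_{x'\in X}\widetilde{\one_{\{x'\}}}(y)\,\Gamma(\cdot,x').
\]
At most two terms of this sum are non-zero, and $a_y\ge\tilde\one(y)\min\Gamma>0$. Since $r(y)=\sum_x\int_{Q_x}(G_y-a_y(x))g$, the estimate \eqref{e-uniform} shows by duality that
\[
 \|G_y/a_y(x)-1\|_{L^2(Q_x)}\le C\Lambda^{-1/2}\qquad(x\in X,\ y\in\Omega).
\]

Now fix $y,y'\in\Omega$, and put $f=\sqrt{G_yG_{y'}}$ and $F=\sqrt{a_ya_{y'}}$. As a geometric mean lies between its arguments, also $\|f/F(x)-1\|_{L^2(Q_x)}\le C\Lambda^{-1/2}$. Let $g$ be the density of $f\mu$. Then, as $\Lambda\to\infty$ and uniformly in $y$ and $y'$,
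\[
 \int f^2\dd\mu=(1+o(1))N^2,\qquad\bar g(x)=(1+o(1))F(x)\mu_x ,
\]
and \eqref{e-uniform} gives
\[
 I(f\mu)=\sum_{x,x'}\Gamma(x,x')\bar g(x)\bar g(x')+o(1)\int f^2\dd\mu .
\]
The function $F$ is built from at most four columns of $\Gamma$. If we mark the symbols of the corresponding four points of $X$, and further symbols where necessary, then $F$ has the invariance required in \eqref{e-discrete}. Hence
\[
 c_4\le\Big(\frac3m+2^{-m/4}\Big)^2+o(1).
\]
In view of \eqref{e-c1}, the theorem follows by choosing first $m$ and then $\Lambda$ large. \hfill$\square$

\end{document}
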